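\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.} }
\def\FF{\mathbb{F}}
\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\OO{\mathrm{O}}
\def\diam{\operatorname{diam}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Diameters of groups generated by transvections]{Diameters of symplectic and orthogonal groups generated by transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

Let $G$ be the symplectic group $\Sp_n(q)$, or an orthogonal group $\OO^\pm_n(q)$ with $q$ even. For fixed $q$ we find, up to a constant factor, the largest diameter of $G$ with respect to a generating set of transvections. It is $n^2\log n$ for even $q$ and $n^2$ for odd $q$. For generating sets that merely contain a transvection we prove the bound $O_q(n^3\log n)$, and show that the exponent $3$ cannot be lowered for $q=2$. These results sharpen the polynomial bounds of Garonzi, Halasi, Somlai and Eberhard.

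\section{Introduction}

Let $V$ be an $n$-dimensional space over the field $\FF_q$, $q=p^\nu$, with a nondegenerate alternating form $(x,y)$. For $0\ne v\in V$ and $0\ne\lambda\in\FF_q$, the map
$$\tau_{v,\lambda}(x)=x+\lambda(x,v)v$$
is a \emph{transvection} with \emph{direction} $v$. When $q$ is even, a \emph{quadratic form} will always mean one with $Q(x+y)=Q(x)+Q(y)+(x,y)$. Such a form is preserved by $\tau_{v,\lambda}$ exactly when $\lambda Q(v)=1$. Throughout, $G$ is either $\Sp(V)$ or, for even $q$, an orthogonal group $\OO(V,Q)$. If $X$ generates $G$, then $\ell_X(g)$ is the word length of $g$ over $X\cup X^{-1}$, and $\diam(G,X)$ is the maximum of $\ell_X$. For a set $X$ of transvections, $Gr(X)$ is the graph on $X$ in which two transvections are adjacent when their directions are not orthogonal. The subject of this paper is how fast $\diam(G,X)$ can grow with $n$.

The question arises from Babai's conjecture \cite{BS}, which predicts that every connected Cayley graph of a nonabelian finite simple group has diameter polylogarithmic in the order of the group. In bounded Lie rank the conjecture was proved in \cite{He,BGT,PS}. In unbounded rank it is open. The last step of Pyber's programme for it (see \cite{E}) is the case of generating sets containing an element of minimal degree, such as a transvection. For transvections this step was carried out by Halasi \cite{Ha}, by Garonzi, Halasi and Somlai \cite{GHS} and by Eberhard \cite{E}, who obtained the bound $(n\log q)^C$ with an unspecified absolute constant $C$. Jezernik and Mi\v{s}\v{c}i\v{c} \cite{JM} recently extended it, in $\SL_n(q)$, to generators of bounded support. These papers leave the true order of growth in $n$ undetermined.

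We determine it for the groups $G$ above when $X$ consists of transvections (Theorems~\ref{th:upper} and~\ref{th:lower}). Since $\log|G|$ has order $n^2$ for fixed $q$, and transpositions generate $S_n$ in $O(n^2)$ steps, one might expect the answer $n^2$. This is correct in odd characteristic. In characteristic $2$ there is an extra factor $\log n$, which already occurs for the images in $\Sp_{2g}(2)$ of the Humphries generators of the mapping class group (Example~\ref{ex:Humphries}). The same order $n^2\log n$ is the worst-case cost of building a Clifford operator from a generating set of Pauli rotations (Example~\ref{ex:Clifford}). We also find the optimal exponent of $n$ for this family of groups when only one generator is a transvection (Theorem~\ref{th:cubic}). We do not treat linear or unitary groups, and we do not optimize the power of $\log q$.

The proofs combine the combinatorics of $Gr(X)$ with ideas from the theory of hierarchical memory. We conjugate one generator by another, as in the work of Brown and Humphries \cite{BH}, and we pass to classical subgroups of small dimension, as in \cite{GHS,E}. It is essential that a connected subgraph with at most six vertices already shows that $X$ does not generate a symmetric group. For bases over $\FF_2$, a recognition theorem of this kind, in terms of subgraphs equivalent to $E_6$, is due to Seven \cite{S}. The variant needed here comes from Beineke's theorem on line graphs \cite{Be}. A geodesic starting at this subgraph then serves as a memory whose $i$th cell costs about $i$ to use. This is the model of Aggarwal, Alpern, Chandra and Snir \cite{AACS}, from which we take the block recursion and the summation over memory sizes. The cutting of a word into segments in the lower bound follows Hong and Kung \cite{HK}.

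\section{Main Results}

We first quote the three theorems on which our arguments rest, and then state our results. Logarithms are to base $2$. We write $A\preceq B$ if $A\le B(\log 2q)^C$ for an absolute constant $C$; this notation absorbs absolute constant factors. For standard facts on classical groups we refer to \cite{Ta}. If $K$ is a subfield of $\FF_q$, a \emph{$K$-form} of an $\FF_q$-space is the $K$-span of a basis. The \emph{trace field} of a linear group is the field generated by the traces of its elements.

\begin{theorem}[\cite{M,W,K}; see {\cite[Theorem~1.4]{E}}]
\label{th:class}
Let $U$ be a symplectic space of dimension $k\ge10$ over $\FF_q$. Let $H\le\Sp(U)$ be irreducible and generated by transvections, with trace field $K$. Then $H$ preserves a $K$-form $U_K$ on which a nonzero multiple of the symplectic form is $K$-valued, and one of the following holds:
\begin{itemize}
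\item[(i)] $H=\Sp(U_K)$;
\item[(ii)] $q$ is even and $H=\OO(U_K,Q')$ for a quadratic form $Q'$;
\item[(iii)] $K=\FF_2$ and $H$ is $S_{k+1}$ or $S_{k+2}$ on its fully deleted permutation module, the transvections of $H$ being the transpositions.
\end{itemize}
\end{theorem}

\noindent
The other groups listed in \cite[Theorem~1.4]{E} preserve no symplectic form in these dimensions.

\begin{theorem}[{\cite[Theorem~1.2]{E}}]
\label{th:Eberhard}
If $n\ge6$ and a generating set $X$ of $G$ contains a transvection, then $\diam(G,X)\le(n\log 2q)^C$ for an absolute constant $C$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{LS}}]
\label{th:LS}
There is an absolute constant $C$ with the following property. If $S$ is a conjugation invariant subset of a nonabelian finite simple group $H$ and $|S|>1$, then $S^k=H$ for all $k\ge C\log|H|/\log|S|$.
\end{theorem}

\noindent
We will apply Theorem~\ref{th:Eberhard} only in dimension $O(\nu)$.

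\subsection{Diameters with respect to generating sets consisting of transvections}

If transvections $X$ generate $G$, then $Gr(X)$ is connected, because $G$ is irreducible. Its diameter $d$ is at most $n$, because the Gram matrix of the directions along a geodesic of length $d$ has rank at least $d$. Our main result is the following.

\begin{theorem}
\label{th:upper}
Let $n\ge6$, let $X$ be a set of transvections generating $G$, and let $d$ be the diameter of $Gr(X)$.
\begin{itemize}
\item[(i)] If $q$ is even, then $\diam(G,X)\preceq n^2\log 2d$.
\item[(ii)] If $q$ is odd, then $\diam(G,X)\preceq n^2$.
\end{itemize}
\end{theorem}

The dependence on $n$ is sharp for every $q$ and every type of $G$.

\begin{theorem}
\label{th:lower}
There are absolute constants $c>0$ and $n_0$ such that, for $n\ge n_0$, the group $G$ has a generating set $X$ of transvections with
\begin{itemize}
\item[(i)] $\diam(G,X)\ge cn^2\log n$ if $q$ is even;
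\item[(ii)] $\diam(G,X)\ge cn^2$ if $q$ is odd.
\end{itemize}
\end{theorem}

\begin{corollary}
For fixed $q$, the maximum of $\diam(G,X)$ over all generating sets of transvections is $\Theta(n^2\log n)$ if $q$ is even and $\Theta(n^2)$ if $q$ is odd.
\end{corollary}

\subsection{Diameters with respect to generating sets containing a transvection}

Allowing arbitrary further generators raises the exponent by one.

\begin{theorem}
\label{th:cubic}
\leavevmode
\begin{itemize}
\item[(i)] If $n\ge6$ and a generating set $X$ of $G$ contains a transvection, then $\diam(G,X)\preceq n^3\log n$. For odd $q$ the factor $\log n$ can be omitted.
\item[(ii)] For every large $n$ divisible by $4$, the group $\Sp_n(2)$ has a generating set containing a transvection for which the diameter is at least $cn^3/\log n$, where $c>0$ is absolute.
\end{itemize}
\end{theorem}

\section{Diameters with respect to generating sets consisting of transvections}

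This section proves Theorems~\ref{th:upper} and~\ref{th:lower}. The upper bound needs two preparatory statements, Propositions~\ref{pr:local} and~\ref{pr:memory}.

For a set $Y$ of transvections, let $V(Y)$ be the span of their directions. We call $Y$ \emph{connected} if $Gr(Y)$ is connected, and \emph{regular} if in addition $V(Y)$ is nondegenerate. The group generated by a regular set $Y$ fixes $V(Y)^\perp$ pointwise and is irreducible on $V(Y)$. Indeed, a nonzero invariant subspace is not orthogonal to all the directions, so it contains one of them, and then by connectedness all of them. A set of transvections generating $G$ is regular and spans $V$.

\subsection{Elements supported on a few generators}

\begin{lemma}
\label{lem:complete}
Let $X$ be regular and let $Y\subset X$ be connected. If the radical of $V(Y)$ has dimension $r$, then $Y$ can be made regular by adding $r$ elements of $X$.
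\end{lemma}

\begin{proof}
Let $x\ne0$ lie in the radical. Some $t\in X$ has a direction $v$ with $(x,v)\ne0$. Then $t$ is adjacent to an element of $Y$. The radical of $V(Y)+\FF_qv$ is the intersection of the old radical with $v^\perp$, so it has dimension $r-1$.
\end{proof}

\begin{definition}
A set $Y$ of transvections is \emph{tame} if $q$ is even, $Gr(Y)$ is the line graph of a simple graph, and $\lambda\mu(v,w)^2=1$ for all adjacent $\tau_{v,\lambda},\tau_{w,\mu}\in Y$. Otherwise it is \emph{wild}.
\end{definition}

Subsets of tame sets are tame, and so is the set of transvections of a group in Theorem~\ref{th:class}(iii). Hence case (iii) is excluded for any group containing a wild set.

\begin{lemma}
\label{lem:wild}
If $n\ge10$ and transvections $X$ generate $G$, then $X$ has a connected wild subset with at most six elements. The same holds for every wild set $X$.
\end{lemma}

\begin{proof}
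For odd $q$ any single element will do, so let $q$ be even. Every transvection then has the form $\tau_{v,1}$.

Suppose that $X$ generates $G$ and is tame. Then $Gr(X)$ is the line graph of a connected graph on some set $\{1,\dots,N\}$. The vectors $v$ with $\tau_{v,1}\in X$ have the same Gram matrix as the vectors $\varepsilon_i+\varepsilon_j\in\FF_q^N$, where $ij$ runs over the edges, $(\varepsilon_i)$ is the standard basis, and the form is the dot product. So $V$ is the quotient of the span of the latter vectors by its radical, and $X$ acts on it by transpositions. This makes $G$ a quotient of $S_N$, which it is not. Thus $X$ is wild.

In a wild set, either some adjacent pair violates the condition on $\lambda\mu(v,w)^2$, or the graph is not a line graph. Beineke's theorem \cite{Be} states that a graph which is not a line graph has an induced subgraph among nine connected graphs, none of which is a line graph or has more than six vertices.
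\end{proof}

\begin{definition}
Let $Z$ be a set of transvections. An element $g\in\Sp(V)$ is \emph{$Z$-local} if $(g-1)V\subset V(Z)$ and, in case $q$ is even, some quadratic form is preserved by both $g$ and $Z$.
\end{definition}

Let $g$ be $Z$-local and let $U\supset V(Z)$ be nondegenerate. Then $g$ preserves $U$ and fixes $U^\perp$ pointwise. Moreover, for even $q$,
\begin{equation}
\label{eq:forms}
\text{$g$ preserves every quadratic form $Q'$ on $U$ that $Z$ preserves.}
\end{equation}
To see this, let $Q$ be preserved by $g$ and $Z$. On $U$ the difference $Q-Q'$ is the square of a linear function. This function vanishes on the directions of $Z$, hence on $(g-1)V$, so it is $g$-invariant.

\begin{proposition}
\label{pr:local}
Let $X$ be a regular wild set with $\dim V(X)\ge10$, and let $Gr(X)$ have diameter at most $d$. If $Z\subset X$, $|Z|\le13$, and $g\in\langle X\rangle$ is $Z$-local, then $\ell_X(g)\preceq d$.
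\end{proposition}

\begin{proof}
We may assume $V=V(X)$. Let $K$ be the trace field of $\langle X\rangle$ and let $V_K$ be given by Theorem~\ref{th:class}. We take all directions in $V_K$. Fix $t_0\in X$, and rescale the form so that it is $K$-valued on $V_K$ and $t_0=\tau_{v_0,1}$.

For $t\in X\setminus\{t_0\}$, choose a geodesic $t_0,t_1,\dots,t_k=t$ with directions $v_0,\dots,v_k$, and put
$$t^*=(t_1\cdots t_{k-1})\,t\,(t_1\cdots t_{k-1})^{-1}.$$
A geodesic is an induced path, so $t^*$ has direction $v_k+c_{k-1}v_{k-1}+\dots+c_1v_1$ with all $c_i\ne0$. Hence $t^*$ is adjacent to $t_0$, and it is equal or adjacent to $t$. Let $X^*$ be the set of all $t^*$. Its elements have length at most $2d$, and induction on $k$ shows that $X^*\cup\{t_0\}$ generates $\langle X\rangle$.

Write each $s\in X^*$ as $\tau_{v_s,\lambda_s}$ with $(v_0,v_s)=1$. Then
\begin{align*}
\tr\big((t_0-1)(s-1)\big)&=-\lambda_s,\\
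\tr\big((t_0-1)(s-1)(s'-1)\big)&=\pm\lambda_s\lambda_{s'}(v_s,v_{s'}).
\end{align*}
The trace of any word in $X^*\cup\{t_0\}$ is an integer polynomial in the numbers $\lambda_s$ and $(v_s,v_{s'})$. So these numbers generate $K$, and at most $\nu$ of them suffice. Therefore there is $Y_1\subset X^*$ with $|Y_1|\le2\nu$ such that $\langle t_0,Y_1\rangle$ has trace field $K$.

Let $Y_2\subset X$ consist of $t_0$, the set $Z$, a wild subset of size at most six, and ten elements with independent directions. The set
$$Y_1\cup Y_2\cup\{t^*:t\in Y_2\setminus\{t_0\}\}$$
is connected. By Lemma~\ref{lem:complete} it lies in a regular set $Y\subset X\cup X^*$ of size $O(\nu)$. Put $U=V(Y)$ and $U_K=U\cap V_K$. Theorem~\ref{th:class}, applied over $K$, shows that $\langle Y\rangle$ is $\Sp(U_K)$ or some $\OO(U_K,Q')$. The element $g$ preserves $U_K$ and fixes $U^\perp$ pointwise, so $g\in\langle Y\rangle$, by \eqref{eq:forms} in the orthogonal case. Since $\dim U=O(\nu)$, Theorem~\ref{th:Eberhard} gives $\ell_Y(g)\preceq1$. Thus $\ell_X(g)\le2d\,\ell_Y(g)\preceq d$.
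\end{proof}

\subsection{A linear subgroup along a geodesic}
\label{sub:memory}

In this subsection and the next, $X$ and $d$ are as in Theorem~\ref{th:upper}, and lengths are taken over $X$. By Theorem~\ref{th:Eberhard} we may assume $n\ge40$. We put
$$\Lambda=d^2\log 2d\quad\text{for even $q$},\qquad \Lambda=d^2\quad\text{for odd $q$}.$$

We first define an even number $m$ and subsets $Z_1,\dots,Z_m$ of $X$. Suppose that $d\ge40$. Let $Y_0$ be the wild set of Lemma~\ref{lem:wild}, and choose $t_0\in Y_0$ and a geodesic $t_0,t_1,\dots$ of length at least $d/2$. Let $m$ be the largest power of $2$ with $m\le d/20$. Then $t_{5m+10}$ is defined. We set
$$Z_i=\{t_{5i-4},\,t_{5i-3},\,t_{5i-2},\,t_{5i-1}\}.$$
The spaces $V(Z_i)$ are $4$-dimensional, nondegenerate and pairwise orthogonal.

If $d<40$, we put $m=2$ and let $Z_1=Z_2$ consist of six elements spanning a nondegenerate $6$-space. These can be chosen two at a time: if $U\ne V$ is nondegenerate, then some two directions of $X$ have non-orthogonal projections to $U^\perp$. In both cases
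\begin{equation}
\label{eq:m}
d/40\le m\le n/20,\qquad m\le 2d.
\end{equation}

Extend $\bigcup Z_i$ to a set $B\subset X$ whose directions form a basis of $V$. For even $q$, let $Q$ be the unique quadratic form preserved by $B$ and put $G_0=\OO(V,Q)$. If $G$ is orthogonal then $G_0=G$. For odd $q$, put $G_0=G$ and read $Q=0$ in all formulas. A subspace is \emph{totally singular} if both $Q$ and the alternating form vanish on it. A \emph{hyperbolic pair} is a pair $e,f$ with $(e,f)=1$ and $Q(e)=Q(f)=0$. For $Q(e)=0$ and $u\in e^\perp$, the group $G_0$ contains the Eichler transformation
$$\rho(e,u)(x)=x+(x,e)u+(x,u)e+Q(u)(x,e)e.$$

Given pairwise orthogonal hyperbolic pairs $e_i,f_i$ for $1\le i\le m$, we write $E$ and $F$ for the spans of the $e_i$ and of the $f_i$, and $W=E\oplus F$. We embed $\SL_m(p)$ in $G_0$ by letting it act naturally on $E$, dually on $F$ and trivially on $W^\perp$. Its elementary matrices are then the $\rho(e_i,\alpha f_j)$ with $i\ne j$ and $\alpha\in\FF_p$.

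\begin{proposition}
\label{pr:memory}
There are pairwise orthogonal hyperbolic pairs $e_i,f_i\in V(Z_i)$ with the following properties.
\begin{itemize}
\item[(i)] The space $W^\perp$ has a basis such that $\rho(\alpha e_j,u)$ and $\rho(\alpha f_j,u)$ have length $\preceq d$ for all $u$ in this basis, all $j$ and all $\alpha\in\FF_q$.
\item[(ii)] Every element of $\SL_m(p)$ has length $\preceq\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Property (i) holds for any choice of the pairs. We take the basis among the projections $u$ to $W^\perp$ of the directions of the elements $t\in B$. If $d\ge40$, the neighbours of $t$ on the geodesic lie among three consecutive vertices. So in all cases at most two of the sets $Z_i$, say $Z_a$ and $Z_b$, contain a neighbour of $t$, and $u\in V(\{t\}\cup Z_a\cup Z_b)$. The two transformations in (i) are therefore $Z$-local for $Z=\{t\}\cup Z_a\cup Z_b\cup Z_j\subset B$, and Proposition~\ref{pr:local} applies. We now choose the pairs so that (ii) holds.

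\step{Case 1}\emph{$d<40$.}
The $6$-space $V(Z_1)$ contains two orthogonal hyperbolic pairs. All elements of $\SL_2(p)$ are $Z_1$-local, so Proposition~\ref{pr:local} gives (ii).

\step{Case 2}\emph{$d\ge40$ and $q$ is odd.}
We take $e_i$ and $f_i$ along the directions of $t_{5i-4}$ and $t_{5i-3}$. Only the scale of $e_i$ remains to be chosen, and we do this inductively, starting with any $e_1$.

The ten elements $t_{5i-4},\dots,t_{5i+5}$ form a regular set. By Theorem~\ref{th:class} they generate $\Sp(U_K)$ for some $K$-form $U_K$ of their span, and $U_K$ contains a nonzero multiple of each of their directions. Rescale $U_K$ so that it contains $e_i$, and choose $e_{i+1}\in U_K$. On $U_K$ the form takes values in $cK$ for some $c\ne0$, so $cf_i,cf_{i+1}\in U_K$. It follows that $\rho(e_i,\alpha f_{i+1})$ and $\rho(e_{i+1},\alpha f_i)$ preserve $U_K$ for $\alpha\in\FF_p$. By Theorem~\ref{th:Eberhard} they have length $\preceq1$. Gaussian elimination on adjacent rows writes any element of $\SL_m(p)$ as a product of $O(m^2)$ such matrices.

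\step{Case 3}\emph{$d\ge40$ and $q$ is even.}
Write each $t\in X$ as $\tau_{v_t,1}$. Let $K_i$ be the field generated by the $(v_s,v_t)$ with $s,t\in Z_i$. On the $K_i$-span of these four vectors, $Q$ is a nondegenerate $K_i$-valued quadratic form. We choose a hyperbolic pair $e_i,f_i$ in this span. We claim that there is $\kappa\preceq1$ such that
\begin{equation}
\label{eq:cost}
\ell_X(\rho(e_i,f_j))\le\kappa\max(i,j)\qquad(i\ne j).
\end{equation}

Put $k=\max(i,j)$. The set $Y_0\cup\{t_0,\dots,t_{5k+10}\}$ is connected and wild. The radical of its span has dimension at most six, since that of an induced path has dimension at most one. By Lemma~\ref{lem:complete}, this set lies in a regular set $X_k\subset X$ with at most $5k+22$ elements. In particular $Gr(X_k)$ has diameter $O(k)$.

Let $K$ be the field generated by the $(v_s,v_t)$ with $s,t\in X_k$. It is the trace field of $\langle X_k\rangle$, because $\tr((s-1)(t-1))=(v_s,v_t)^2$. Since $V(X_k)$ is nondegenerate, the $K$-span $U_K$ of these vectors is a $K$-form of it. By Theorem~\ref{th:class}, $\langle X_k\rangle$ is $\Sp(U_K)$ or some $\OO(U_K,Q')$. The element $\rho(e_i,f_j)$ preserves $U_K$ and is $(Z_i\cup Z_j)$-local, so it lies in $\langle X_k\rangle$ by \eqref{eq:forms}. Proposition~\ref{pr:local} for $X_k$ now gives \eqref{eq:cost}.

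Call $1+M\in\SL_m(2)$ a \emph{$k$-block} if $M$ is supported on $I\times J$ for disjoint sets $I,J$ of size $k$. Call it \emph{standard} if $I\cup J=[1,2k]$, and let $a(k)$ be the largest length of a standard $k$-block. A transposition of two indices in $[1,r]$ is a product of three elementary matrices, so it has length at most $3\kappa r$. A $k$-block with $I\cup J\subset[1,r]$ is conjugate to a standard one by a product of at most $2k$ such transpositions. Its length is therefore at most $a(k)+12\kappa kr$. A standard $2k$-block is a product of four $k$-blocks with indices in $[1,4k]$, whence
$$a(1)\le2\kappa,\qquad a(2k)\le4a(k)+192\kappa k^2.$$
So $a(k)\le48\kappa k^2\log 2k$ for every power of two $k\le m/2$.

Repeated halving writes an upper unitriangular matrix as a product with $m/(2k)$ factors that are $k$-blocks, for each $k=1,2,4,\dots,m/2$. Its length is at most
$$\sum_k\frac m{2k}\big(a(k)+12\kappa km\big)=O(\kappa m^2\log m).$$
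A permutation matrix has length at most $3\kappa m^2$. The Bruhat decomposition of $\SL_m(2)$ now gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}

Let $R$ be the group of elements of $G_0$ acting trivially on $E$ and on $E^\perp/E$. Define $R^-$ in the same way using $F$. Restricting $r-1$ to $W^\perp$ gives a homomorphism
$$\pi:R\to\operatorname{Hom}(W^\perp,E)\cong E\otimes W^\perp,\qquad\pi(\rho(e,u))=e\otimes u.$$
Its kernel $R_0$ consists of the $g\in G_0$ with $(g-1)V\subset E$. These are the maps
\begin{equation}
\label{eq:R0}
x\mapsto x+\sum_{i,j}c_{ij}(x,e_i)e_j,
\end{equation}
where $(c_{ij})$ is symmetric, with zero diagonal if $q$ is even. The group $R_0$ is central in $R$.

\step{Step 1}\emph{Every coset of $R_0$ in $R$ contains an element of length $\preceq n\Lambda/m$.}

Split the basis of Proposition~\ref{pr:memory}(i) into at most $n/m$ lists $u_1,\dots,u_m$, padding the last one with zeros. For one list and $\alpha\in\FF_q$, the element $r=\prod_j\rho(\alpha e_j,u_j)$ has length $\preceq md\preceq\Lambda$. For $A\in\SL_m(p)$, the conjugate $ArA^{-1}$ also has length $\preceq\Lambda$, and
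$$\pi(ArA^{-1})=\alpha\sum_jAe_j\otimes u_j.$$
Every $m\times m$ matrix over $\FF_p$ is a sum of eight elements of $\SL_m(p)$. Indeed, $m$ is even and
$$\begin{pmatrix}0&M\\0&0\end{pmatrix}=\begin{pmatrix}1&M\\0&1\end{pmatrix}+\begin{pmatrix}-1&0\\0&-1\end{pmatrix},$$
and the other three quarters are obtained by multiplying on the left or right by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\alpha$ run over a basis of $\FF_q$ over $\FF_p$. Products of $8\nu$ such conjugates then give all of $E\otimes\operatorname{span}(u_1,\dots,u_m)$. It remains to multiply over the lists.

\step{Step 2}\emph{Every element of $R$ and of $R^-$ has length $\preceq n\Lambda/m$.}

For $e,e'\in E$ and $u,u'\in W^\perp$, a direct computation shows that the commutator of $\rho(e,u)$ and $\rho(e',u')$ is
$$x\mapsto x+(u',u)\big((x,e')e+(x,e)e'\big).$$
The commutator map induces a biadditive map $R/R_0\times R/R_0\to R_0$. By \eqref{eq:m} there are $a_i,b_i\in W^\perp$, $1\le i\le m$, with $(b_i,a_j)=\delta_{ij}$. For arbitrary $e_i'\in E$, elements with images $\sum e_i\otimes a_i$ and $\sum e_i'\otimes b_i$ under $\pi$ have commutator
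$$x\mapsto x+\sum_i\big((x,e_i')e_i+(x,e_i)e_i'\big).$$
This yields every map \eqref{eq:R0} whose matrix has the form $M+M^T$, that is, all of $R_0$. By Step 1 both elements can be chosen of length $\preceq n\Lambda/m$. This proves the claim for $R$, and the argument for $R^-$ is the same.

\step{Step 3}\emph{Let $S$ be the set of $g\in G_0$ such that $(g-1)V$ is totally singular of dimension $m$. Every $g\in S$ has length $\preceq n\Lambda/m$.}

Two totally singular $m$-spaces are \emph{opposite} if the pairing between them is nondegenerate. The group $R$ is the unipotent radical of the stabilizer of $E$, so it acts simply transitively on the spaces opposite to $E$. The same holds for $R^-$ and $F$. In a thick spherical building, any two chambers have a common opposite chamber \cite[3.30]{Ti}. Applying this to the building of $G_0$, we obtain a totally singular $m$-space $F'$ opposite to both $E$ and $E'=(g-1)V$.

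Choose $r\in R$ with $rF'=F$. Then $rE'$ is opposite to $F$, so $r'rE'=E$ for some $r'\in R^-$. Thus $(r'r)g(r'r)^{-1}\in R_0$, and $g$ is a product of five elements of $R\cup R^-$.

\step{Step 4}\emph{Every element of $G_0$ has length $\preceq n^2\Lambda/d^2$.}

The set $S$ is invariant under conjugation. Since $m$ is even, the matrix in \eqref{eq:R0} can be chosen nonsingular. So every totally singular $m$-space equals $(g-1)V$ for some $g\in S$, and
$$|S|\ge|R|\ge q^{m(n-2m)}\ge q^{mn/2}.$$
For even $q$, the set $S$ lies in the simple group $\Omega(V,Q)$, which consists of the $g\in G_0$ with $g-1$ of even rank. For odd $q$, it maps injectively to $\mathrm{PSp}(V)$, since its elements are unipotent. By Theorem~\ref{th:LS}, products of $O(n/m)$ elements of $S$ cover the simple group. By Step 3 and \eqref{eq:m}, these products have length $\preceq n^2\Lambda/d^2$.

For even $q$, multiplying by one element of $B$ gives the rest of $G_0$. For odd $q$ it remains to obtain $-1$. Take $j\in G_0$ with $j^2=-1$. One of $\pm j$ is such a product, and its square is $-1$.

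\step{Step 5}\emph{The same bound holds in $G$.}

We need only consider $G=\Sp(V)$ with $q$ even. Choose $t\in X\setminus G_0$ and a nondegenerate $10$-space $U$ containing its direction. The group $\OO(U,Q)$ is generated by transvections, has trace field $\FF_q$, and preserves no quadratic form on $U$ other than $Q$. By Theorem~\ref{th:class}, it generates $\Sp(U)$ together with $t$. By Theorem~\ref{th:Eberhard}, each element of $\Sp(U)$ is a product of $\preceq1$ elements of $G_0\cup\{t\}$. So it suffices to show that $G=G_0\,\Sp(U)\,G_0$.

For $g\in G$ we have $Q(gx)=Q(x)+(x,y)^2$ for some $y\in V$. On the nonzero vectors of $U$ the form $Q$ takes every value. By Witt's theorem we can therefore multiply $g$ on the right by an element of $G_0$ so that $y\in U$. Now $Q\circ g$ and $Q$ are isometric and agree on $U^\perp$. By Witt cancellation their restrictions to $U$ are isometric. Hence $Q\circ g=Q\circ h$ for some $h\in\Sp(U)$, and $gh^{-1}\in G_0$. This completes the proof of Theorem~\ref{th:upper}. \qed

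\subsection{Proof of Theorem~\ref{th:lower}(i)}
\label{sub:lower}

Let $q$ be even and put $N=n+1$. We take for $V$ the hyperplane $\sum x_i=0$ in $\FF_q^N$, with the dot product. It has the basis $v_i=\varepsilon_i+\varepsilon_{i+1}$, $1\le i\le n$. We extend elements of $\Sp(V)$ to $\FF_q^N$ by fixing $(1,\dots,1)$, so that a transvection is still given by its defining formula. Then $s_i=\tau_{v_i,1}$ is the transposition of the coordinates $i$ and $i+1$. We say that $g$ is \emph{supported on} $I\subset[1,N]$ if it fixes $\varepsilon_j$ for $j\notin I$ and preserves the span of the $\varepsilon_i$, $i\in I$.

Let $Q_0$ be the quadratic form with $Q_0(v_i)=1$ for all $i$. The form $Q_0(x)+\alpha(x,v_1)^2$ is preserved by $s_i$ for $i\ge3$, and its Arf invariant differs from that of $Q_0$ by $\alpha$. Both orthogonal types occur in this way, so we may assume that $s_i\in G$ for $i\ge3$.

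Let $X$ consist of the $s_i$ with $i\ge11$ and all transvections of $G$ with direction in the nondegenerate space $V_0=\operatorname{span}(v_1,\dots,v_{10})$. The latter generate the symplectic or orthogonal group of $V_0$. Thus $X$ is regular, spans $V$, is wild by Lemma~\ref{lem:wild}, and has trace field $\FF_q$. It preserves a quadratic form only if $G$ preserves that form. By Theorem~\ref{th:class}, $X$ generates $G$. The following lemma finishes the proof.

\begin{lemma}
\label{lem:count}
Let $X$ be a generating set of $G$ in which each element is some $s_i$ or is supported on $[1,11]$. If $n$ is large, then $\diam(G,X)\ge cn^2\log n$.
\end{lemma}

\begin{proof}
Fix an integer $M$ with $\sqrt n\le M\le n/10$. Each letter is either some $s_i$ with $i\ge M$ or is supported on $[1,M]$. We call letters of the second kind \emph{low}.

Let $w=g_\ell\cdots g_1$ be a word with at most $M$ letters $s_M$. Let $\sigma_j$ be the permutation obtained from $g_j\cdots g_1$ by deleting the low letters. Then $w$ is $\sigma_\ell$ times the product of the elements $\sigma_j^{-1}g_j\sigma_j$ over the low letters. Such an element is supported on $\sigma_j^{-1}([1,M])$. As $j$ increases, this set changes only at a letter $s_M$, and then it acquires one new index. So $w$ is a permutation times an element supported on at most $2M$ indices.

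There are at most $N^{2M}q^{4M^2}\le q^{6M^2}$ elements supported on at most $2M$ indices. A word with at most $kM$ letters $s_M$ can be cut into $k$ words of the above kind, and the permutations can be moved to the left. Such words therefore represent at most $N!\,q^{6M^2k}$ elements. For $k=\lfloor n^2/(60M^2)\rfloor\ge1$, this number is at most $N!\,q^{n^2/10}$, and $kM\ge n^2/(120M)$.

For large $n$ we have $n\,N!\,q^{n^2/10}<q^{n^2/3}\le|G|$. So there is $g\in G$ such that every word for $g$ has at least $n^2/(120M)$ letters $s_M$, for all $M$ in our range at once. Hence
$$\ell_X(g)\ge\sum_{\sqrt n\le M\le n/10}\frac{n^2}{120M}\ge cn^2\log n.$$
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}(ii)}

Choose a basis $v_1,\dots,v_n$ with $(v_i,v_{i+1})=1$ and $(v_i,v_j)=0$ for $|i-j|>1$. The set $X$ of all $\tau_{v_i,\lambda}$ generates $\Sp(V)$ by Theorem~\ref{th:class}. Put $V_k=\operatorname{span}(v_1,\dots,v_k)$. The function $\delta_k(g)=k-\dim(V_k\cap gV_k)$ is subadditive. It is at most $1$ on generators with direction $v_{k+1}$, and it vanishes on the other generators.

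For $k_0=2\lfloor n/4\rfloor$ the space $V_{k_0}$ is nondegenerate, so some $g\in\Sp(V)$ maps it into $V_{k_0}^\perp$. Then $\delta_k(g)=k$ for all $k\le k_0$, and $\ell_X(g)\ge1+2+\dots+k_0\ge cn^2$. \qed

\begin{example}
\label{ex:Humphries}
Let $q=2$ and $n=2g\ge10$. In the notation of Subsection~\ref{sub:lower}, let $X$ consist of $s_1,\dots,s_{2g}$ and the transvection with direction $v_1+v_3=\varepsilon_1+\dots+\varepsilon_4$. These are the actions on mod $2$ homology of the $2g+1$ Dehn twists of Humphries \cite{Hu}. The graph $Gr(X)$ is a path with one more vertex attached to $s_4$, so it is not a line graph. No quadratic form is preserved, since $Q_0(v_1+v_3)=0$. Thus $X$ generates $\Sp_{2g}(2)$. By Theorem~\ref{th:upper} and Lemma~\ref{lem:count}, the diameter is $\Theta(g^2\log g)$.
\end{example}

\begin{example}
\label{ex:Clifford}
Modulo scalars, the Clifford group on $k$ qubits is an extension of $\Sp_{2k}(2)$ by the Pauli group $\FF_2^{2k}$. The rotation $\exp(i\pi P/4)$ about a Pauli operator $P$ maps to the transvection with direction $P$, and its square is $P$ up to a scalar. So any set of such rotations that generates the Clifford group does so in $O(k^2\log k)$ steps. The rotations lifting Example~\ref{ex:Humphries} need that many. They are the braidings of neighbouring Majorana modes on a line, together with a single four-mode gate at one end. For comparison, nearest-neighbour qubit gates on a line need only $O(k^2)$ steps \cite{MR}.
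\end{example}

\section{Diameters with respect to generating sets containing a transvection}

Here we prove Theorem~\ref{th:cubic}. Part (i) refines the chain argument of \cite[Lemma~2.1]{GHS}.

\subsection{Proof of Theorem~\ref{th:cubic}(i)}

By Theorem~\ref{th:Eberhard} we may assume $n\ge10$. Let $t\in X$ be a transvection and put $Y_r=\{gtg^{-1}:\ell_X(g)\le r\}$. Since $G$ is irreducible, the spaces $V(Y_r)$ increase strictly until they reach $V$. Thus $V(Y_r)=V$ for $r\ge n$.

For such $r$, the components of $Gr(Y_r)$ span the summands of an orthogonal decomposition of $V$. Each component of $Gr(Y_{r+1})$ contains a component of $Gr(Y_r)$. If the two graphs have equally many components, then the decompositions coincide and $X$ permutes the summands. As $G$ is a primitive linear group, there is then only one summand. So the number of components, which is at most $n/2$, decreases strictly until it equals one. Hence $Y_r$ is regular for $r\ge2n$.

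By Theorem~\ref{th:class}, the groups $\langle Y_r\rangle$ with $r\ge2n$ have at most $3\nu+2$ different orders. Hence $\langle Y_r\rangle=\langle Y_{r+1}\rangle$ for some $r\le2n+3\nu+2$. This subgroup is normal and contains a transvection, so it is $G$. Finally $\diam(G,X)\le(2r+1)\diam(G,Y_r)$, and Theorem~\ref{th:upper} applies to $Y_r$. \qed

\subsection{Proof of Theorem~\ref{th:cubic}(ii)}

We use the space $V\subset\FF_2^N$ of Subsection~\ref{sub:lower}, with $n=4k$. Split $[1,n]$ into consecutive blocks $I_1,\dots,I_k$ of size four. Let $h_i$ be the permutation exchanging $I_i$ and $I_{i+1}$ in order, and let $\gamma_i$ be the transvection with direction $\sum_{j\in I_i}\varepsilon_j$. Put
$$A_i=\operatorname{Sym}(I_i\cup\{N\}),\qquad B_i=\gamma_iA_i\gamma_i,\qquad X=\{h_1,\dots,h_{k-1}\}\cup A_1\cup B_k.$$
The set $X$ contains transpositions, which are transvections. The $h_i$ and $A_1$ generate $S_N$. For $j\in I_k$, the element $\gamma_k\,(j\ N)\,\gamma_k$ is a transvection whose direction has weight four. So $\langle X\rangle=\Sp_n(2)$ by Example~\ref{ex:Humphries}.

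Let $w=g_\ell\cdots g_1$ be a word over $X$, and let $\sigma_j$ be the product of the letters $h_i$ in $g_j\cdots g_1$. Moving these letters to the left, we obtain $w=\sigma_\ell\,y_r\cdots y_1$. Here a letter $g_j\in A_1$ gives a factor in $A_i$ with $\sigma_j(I_i)=I_1$, and a letter $g_j\in B_k$ gives a factor in $B_i$ with $\sigma_j(I_i)=I_k$. We call $i$ the \emph{index} of the factor, and $A$ or $B$ its \emph{kind}.

Between two factors with index $i$ and different kinds, the block $\sigma_j(I_i)$ is moved at least $k-1$ times. Each letter $h_i$ moves two blocks. So, in total, at most $2\ell/(k-1)$ factors differ in kind from the preceding factor with the same index.

Let $\Gamma_j$ be the product of the $\gamma_i$ over those indices $i$ whose latest factor among $y_1,\dots,y_j$ has kind $B$, and put $\Gamma_0=1$. The involutions $\gamma_i$ commute with each other, and $\gamma_i$ commutes with $A_{i'}$ and $B_{i'}$ for $i'\ne i$. Therefore $y_j\in\Gamma_jS_N\Gamma_j$. Each product $\Gamma_j\Gamma_{j-1}$ is trivial or a single $\gamma_i$, and it is nontrivial for at most $k+2\ell/(k-1)$ values of $j$. Also $\Gamma_r$ has at most $k$ factors.

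It follows that $w$ is a permutation times a product of at most $2k+2\ell/(k-1)$ transvections with directions of weight four. Taking $\ell=\diam(\Sp_n(2),X)$, we get
$$2^{n^2/2}\le|\Sp_n(2)|\le N!\,N^{8k+8\ell/(k-1)}.$$
For large $n$ this gives $\ell\ge cn^3/\log n$. \qed

\end{document}
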